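\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cut}{\mathrm{Cut}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of inverse spectral positivity]{A short proof of
inverse spectral positivity for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a complete non-compact surface carry a non-negative operator
$\Delta+aK+W$, with $W_+$ integrable. B\'erard and Castillon proved that
the surface has finite conformal type and satisfies an inequality of
Cohn-Vossen type, provided that $a>\frac14$ or that a sharp volume growth
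condition holds. We give a short proof of their theorem, equality case
included. The Gauss--Bonnet formula is applied to smooth domains only, and
no regularity theory for geodesic circles is needed. A single family of
test functions yields all the conclusions, for all values of $a$.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Throughout, $(M,g)$ is a smooth Riemannian surface which is complete,
non-compact, connected, orientable, and has no boundary. We write $\mu$ for
its measure, $K$ for its Gaussian curvature, and $\Delta=-\tr\Hess$ for its
Laplacian. Given $a>0$ and a locally integrable function $W=W_+-W_-$, the
operator $\Delta+aK+W$ is called \emph{non-negative} if
\begin{equation}\label{E-Q}
\Q(f):=\int_M\big(|df|^2+(aK+W)f^2\big)\,d\mu\ \ge\ 0
\end{equation}
for every compactly supported Lipschitz function $f$. The stability of a
two-sided minimal surface in a $3$-manifold is a condition of this type
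\cite{FCS}. Our purpose is to give a simple proof of the theorem of
P.~B\'erard and Ph.~Castillon which describes the surfaces satisfying
\eqref{E-Q}.
\medskip

\textbf{Definitions.} Fix $x_0\in M$, and call $V(R)$ the area of the
geodesic ball of radius $R$ about $x_0$. The surface has \emph{finite
topology} if it is homeomorphic to a closed surface with finitely many
punctures; $\chi(M)$ is then its Euler characteristic. The symbols $o$ and
$O$ in the following statement refer to $R\to\infty$.

\begin{thm}[{\cite[Theorem~1.1]{BC}}]\label{T-main}
Suppose that $\Delta+aK+W$ is non-negative, that $W_+$ is integrable, and
that one of the following conditions holds:
\begin{itemize}
\item[(i)] $a>\frac14$;
\item[(ii)] $a=\frac14$ and $\ln V(R)=o(R)$;
\item[(iii)] $0<a<\frac14$ and $V(R)=o(R^{k_a})$, where
$k_a=2+\frac{4a}{1-4a}$.
\end{itemize}
Then:
\begin{itemize}
\item[(A)] $M$ has finite topology, $V(R)=O(R^2)$, and $(M,g)$ is conformal
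to a closed Riemann surface with finitely many punctures.
\item[(B)] $W$ is integrable, and $2\pi a\,\chi(M)+\int_MW\,d\mu\ge0$.
\item[(C)] If equality holds in {\rm(B)}, then $V(R)=o(R^2)$ and $aK+W=0$
almost everywhere.
\end{itemize}
\end{thm}

\textbf{Remarks.}
\begin{enumerate}
\item Conditions (ii) and (iii) are sharp \cite[Section~3.3]{BC}.
\item The choice $a=1$, $W=-K$ gives the theorems of Huber and Cohn-Vossen
on surfaces with $K_-$ integrable. Neither of them is used below.
\end{enumerate}

The results of \cite[Theorems~1.2 and~1.3]{BC} on non-positive potentials
are immediate consequences.

\begin{cor}
In Theorem~\ref{T-main}, suppose in addition that $W\le0$. Then either
$(M,g)$ is conformal to $\C$ and $\int_M|W|\,d\mu\le2\pi a$, or $(M,g)$ is
a flat cylinder and $W=0$ almost everywhere.
\end{cor}

\begin{proof}
By (B), $\chi(M)\ge0$, so by (A) the surface is conformally a sphere with
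one or two punctures. With two punctures, (B) forces $W=0$ and is an
equality, and (C) gives $K=0$.
\end{proof}

\textbf{Background and comparison with earlier proofs.}
\smallskip

\noindent\textbf{1.} Testing \eqref{E-Q} on functions of the distance to a
point, and estimating the curvature term by the Gauss--Bonnet formula, is
an idea of A.~Pogorelov \cite{Pog}. It was developed by R.~Gulliver and
B.~Lawson \cite{GL}, S.~Kawai \cite{Kaw}, T.~Colding and W.~Minicozzi
\cite{CM}, and Castillon \cite{Cas}, who treated $a>\frac14$, $W=0$, on
arbitrary surfaces. J.~Espinar and H.~Rosenberg \cite{ER} began the study
of $a\le\frac14$, and integrable potentials appear in \cite{Esp}. We keep
this general strategy. For Huber's theorem alone, C.~Zhou \cite{Zhou} has
given a short proof of a different kind, based on a finiteness theorem of
Abresch.
\smallskip

\noindent\textbf{2.} The proof in \cite{BC}, which is the only one we know
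of the full statement, is simplified here in three ways.

First, it relies on Fiala's differential inequality for the length of
geodesic circles. For smooth metrics and arbitrary topology, this
inequality comes from the detailed study of the cut locus in
\cite{Fia,Har,ST1,ST2}; polyhedral approximation is another route
\cite{BZ}. We need only an integrated inequality, Lemma~\ref{L-GB}, which
is a variant of \cite[Lemma~1.8]{Cas} and \cite[Lemma~2.3]{BC}, and we prove
it directly, by smoothing and Fatou's lemma. The length and the topology of
geodesic circles never enter.

Second, six families of test functions are used in \cite{BC}, according to
the case and to the assertion, two of them obtained by gluing. We use one
family, given by a first order differential equation (Lemma~\ref{L-test}).
It leads to one inequality, \eqref{E-main}, from which the whole theorem is
read.

Third, the identity $aK+W=0$ is obtained in \cite{BC} from expansions on
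small balls at Lebesgue points, combined with the theorems of Huber and
Cohn-Vossen. Here it follows from the Cauchy--Schwarz inequality.
\smallskip

\noindent\textbf{3.} Several devices are borrowed. Lemma~\ref{L-smooth} is
standard: it combines the barriers of E.~Calabi \cite{Cal} with a smoothing
in the manner of R.~Greene and H.~Wu \cite{GW}. The Gauss--Bonnet formula
has been combined with smoothed distance-like functions in higher
dimensions, under lower curvature bounds, see \cite{Pet,Xu}. The argument
for Assertion~C is the null sequence argument of criticality theory
\cite{PT}; see \cite{CMMR} for criticality under spectral Ricci bounds. The
passage from quadratic growth to parabolicity is classical \cite{CY}.
\medskip

Section~\ref{S-prelim} recalls the textbook facts which we use and contains
three lemmas. Theorem~\ref{T-main} is deduced from them in
Section~\ref{S-proof}.

\section{Notations and preliminary results}\label{S-prelim}

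\subsection{Notations and classical facts}\label{SS-not}\mbox{}
\smallskip

\noindent\textbf{1.} Let $r=d(x_0,\cdot)$ and $B(t)=\{r<t\}$. The cut locus
$\Cut$ of $x_0$ is closed and has measure zero. On
$M\setminus(\Cut\cup\{x_0\})$, the function $r$ is smooth, $|dr|=1$ and
$\Hess r(\nabla r,\cdot)=0$. If $x\notin\Cut$, the minimizing geodesic from
$x_0$ to $x$ does not meet $\Cut$. See \cite[Chapter~III]{Sak}. Each set
$\{r=t\}$ has measure zero, as it lies in the image of a circle under
$\exp_{x_0}$.
\smallskip

\noindent\textbf{2.} Let $b=\dim H_1(M;\R)$, possibly infinite. By the
classification of surfaces \cite{Ric}, $M$ has finite topology if and only
if $b<\infty$, and then $\chi(M)=1-b$.

Given an integer $m$ with $0\le m\le b$, choose $m$ loops which are
independent in $H_1(M;\R)$, and a radius $\rho=\rho(m)$ such that $B(\rho)$
contains them. A non-empty compact connected smooth domain $D\subset M$ has
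non-empty boundary, so $\chi(D)=1-\dim H_1(D;\R)$. If $D$ contains the
loops, they are independent in $H_1(D;\R)$ as well. Therefore
\begin{equation}\label{E-top}
\chi(D)\le1,\qquad\text{and}\qquad
\chi(D)\le1-m\quad\text{if }D\supset B(\rho).
\end{equation}

\subsection{Technical lemmas}

The first two lemmas hold on every complete non-compact surface.

\begin{lem}\label{L-smooth}
Let $\Phi:[0,\infty)\to[0,\infty)$ be smooth, non-increasing, compactly
supported and constant near $0$, and let $F=\Phi(r)$. There are smooth
functions $u_j\ge0$, supported in a fixed compact set, which converge to
$F$ uniformly on $M$ and in $C^2_{\mathrm{loc}}(M\setminus\Cut)$, and which
satisfy $\Hess u_j\ge-Cg$ with $C$ independent of $j$.
\end{lem}

\begin{proof}
Take $\sigma>0$ smaller than the injectivity radius on $\supp F$, and such
that $\Phi$ is constant on $[0,2\sigma]$. If $x\in\supp F$ and
$r(x)>\sigma$, let $y$ be the point at distance $\sigma$ from $x$ on a
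minimizing geodesic from $x_0$ to $x$, and put
$F_x=\Phi\big(r(y)+d(y,\cdot)\big)$. Near any other point $x$ the function
$F$ is constant, and we put $F_x=F$. By the triangle inequality $F_x\le F$,
with equality at $x$. Moreover $F_x$ is smooth near $x$, and by compactness
its first two derivatives at $x$ are bounded independently of $x$.

Write $F$ as a finite sum $\sum_i\psi_iF$, where each $\psi_i\ge0$ is
smooth and compactly supported in a chart with coordinates $z\in\R^2$. For
$C'$ large, the function $\psi_iF+C'|z|^2$ is touched from below at each
point $x$ by $\psi_iF_x+C'|z|^2$, whose Euclidean Hessian at $x$ is
positive definite. It is therefore convex. Mollify each $\psi_iF$ in its
chart at scale $1/j$, with $j$ large, and let $u_j$ be the sum.
Mollification preserves the sign, the Lipschitz bound and the lower bound
on the Euclidean Hessian, and the last two bound the Riemannian Hessian
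from below. The convergence is uniform, and locally $C^2$ where $F$ is
smooth.
\end{proof}

\begin{lem}\label{L-GB}
Let $m$ and $\rho$ be as in Section~\ref{SS-not}. If
$\Phi:[0,\infty)\to[0,\infty)$ is non-increasing, compactly supported,
$C^1$ and piecewise $C^2$, then
\begin{equation}\label{E-GB}
\int_M\big(K\,\Phi(r)+\Phi''(r)\big)\,d\mu\ \le\
2\pi\big(\Phi(0)-m\,\Phi(\rho)\big).
\end{equation}
\end{lem}

\begin{proof}
$\diamond$ \emph{We may assume that $\Phi$ is smooth and constant near
$0$.} Indeed, extend $\Phi$ to $t<0$ by the value $\Phi(0)$, and let
$\Phi_k$ be its convolution with $k\theta(kt)$, where $\theta\ge0$ is
smooth, has integral $1$ and is supported in $[1,2]$. The functions
$\Phi_k$ are smooth, non-increasing and constant on $[0,1/k]$, and they
tend uniformly to $\Phi$, with supports in a fixed interval. On $[0,2/k]$
we have $\Phi_k''=O(k)$, while $V(2/k)=O(k^{-2})$. On $(2/k,\infty)$ the
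$\Phi_k''$ are uniformly bounded, and they tend to $\Phi''$ off a finite
set. Hence both sides of \eqref{E-GB} pass to the limit.
\smallskip

$\diamond$ \emph{Gauss--Bonnet for the approximations.} Let $F=\Phi(r)$,
let $u_j$ be given by Lemma~\ref{L-smooth}, and put $\eta_j=\sup|u_j-F|$.
We drop the index $j$ for the moment. For $t>0$, let $\Omega_t$ be the
connected component of $\{u>t\}$ which contains $x_0$ (the empty set if
$u(x_0)\le t$). The set $\{F>t+\eta\}$ is either empty or a ball about
$x_0$, hence connected, so that
\begin{equation}\label{E-incl}
\{F>t+\eta\}\subset\Omega_t\subset\{F>t-\eta\}.
\end{equation}
In particular, the function $v=\int_0^\infty\mathbf 1_{\Omega_t}\,dt$
satisfies $|v-F|\le\eta$ and $0\le v\le u$.

Where $du\ne0$, let $\nu=\nabla u/|du|$ and let $\tau$ be a unit vector
orthogonal to $\nu$. By Sard's theorem, almost every $t>0$ is a regular
value of $u$. For such $t$, the set $\overline\Omega_t$ is a compact smooth
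domain, whose boundary has geodesic curvature $-\Hess u(\tau,\tau)/|du|$.
Thus
\begin{equation}\label{E-level}
\int_{\Omega_t}K\,d\mu
-\int_{\partial\Omega_t}\frac{\Hess u(\tau,\tau)}{|du|}\,ds
=2\pi\chi(\overline\Omega_t).
\end{equation}
By \eqref{E-top} and \eqref{E-incl}, $\chi(\overline\Omega_t)$ is always at
most $1$, is at most $1-m$ for $t<\Phi(\rho)-\eta$, and is zero for
$t>\Phi(0)+\eta$.

Let $E$ be the set of points $x$ such that $du(x)\ne0$ and
$x\in\partial\Omega_{u(x)}$. Taking $u$ as a local coordinate shows that
$E$ is open, and we have $E\cap\{u=t\}=\partial\Omega_t$ for regular $t>0$.
Integrate \eqref{E-level} in $t$. By the co-area formula, the boundary term
becomes $-\int_E\Hess u(\tau,\tau)\,d\mu$. Adding
$\int_M\tr\Hess u\,d\mu=0$, we get
\begin{equation}\label{E-approx}
\int_M(Kv+w)\,d\mu\le2\pi\big(\Phi(0)-m\,\Phi(\rho)+(m+1)\eta\big),
\end{equation}
where
\[
w=\Hess u(\nu,\nu)\ \text{ on }E,\qquad
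w=\tr\Hess u\ \text{ on }M\setminus E.
\]

$\diamond$ \emph{Passage to the limit.} The functions $v_j$ and $w_j$
vanish outside a fixed compact set, $v_j\to F$ uniformly, and $w_j\ge-2C$.
By Fatou's lemma, \eqref{E-GB} will follow from \eqref{E-approx} once we
show that $w_j(x)\to\Phi''(r(x))$ for every $x\notin\Cut\cup\{x_0\}$. Put
$\ell=r(x)$.

Suppose that $\Phi'(\ell)=0$. Since $\Phi'\le0$, we also have
$\Phi''(\ell)=0$. Then $\Hess F(x)=0$, and $w_j(x)\to0$ as required.

Suppose that $\Phi'(\ell)<0$. Choose $\ell'\in(0,\ell)$ with $\Phi'<0$ on
$[\ell',\ell]$, and let $\gamma:[0,\ell]\to M\setminus\Cut$ be the
minimizing geodesic from $x_0$ to $x$. For $j$ large, $u_j\circ\gamma$ has
negative derivative on $[\ell',\ell]$, while on $[0,\ell']$
\[
u_j\circ\gamma\ge\Phi(\ell')-\eta_j>\Phi(\ell)+\eta_j\ge u_j(x).
\]
So $u_j>u_j(x)$ along $\gamma([0,\ell))$, which shows that $x\in E_j$. As
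$\nu_j(x)\to-\nabla r(x)$, we conclude that
$w_j(x)\to\Hess F(\nabla r,\nabla r)(x)=\Phi''(\ell)$.
\end{proof}

The last lemma supplies the test functions. It is the only place where the
conditions (i)--(iii) are used.

\begin{lem}\label{L-test}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. There is a constant $c=c(a)>0$
with the following property. For each $R\ge1$, there is a non-increasing,
compactly supported, $\frac1{2R}$-Lipschitz function
$\xi=\xi_R:[0,\infty)\to[0,1]$ such that $\xi(0)=1$, $\xi^2$ is $C^1$ and
piecewise $C^2$, and
\begin{equation}\label{E-test}
\int_M\big((\xi')^2-a\,(\xi^2)''\big)(r)\,d\mu\ \le\
\frac1R-c\,\frac{V(R)}{R^2}.
\end{equation}
\end{lem}

\begin{proof}
Put $p=\max\{\frac12,\frac1{2a}-1\}$, so that $1-2a\le2ap$. For
$\delta\in(0,\frac12)$, let
\[
h(s)=s^p(1+s)\ \text{ on }[\delta,1],\qquad
h(s)=h(\delta)\ \text{ on }[0,\delta].
\]
Define $\xi$ by
\[
\xi'=-\frac{h(\xi)}{4R},\qquad\xi(0)=1,
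\]
up to the time $T$ at which it vanishes, and by $\xi=0$ afterwards. Then
\[
T=4R\int_0^1\frac{ds}{h(s)}\ \le\
4R\Big(\delta^{1-p}+\int_\delta^1s^{-p}\,ds\Big).
\]
On $[0,T]$ the function $\xi$ is $C^1$ and piecewise smooth, and
$\xi(T)=0$, so $\xi^2$ has the stated regularity. Since $h\le2$, we have
$|\xi'|\le\frac1{2R}$, and hence $\xi\ge\frac12$ on $[0,R]$.

Where $\xi\notin\{0,\delta\}$,
\[
(\xi')^2-a(\xi^2)''\le2a\big(p\,(\xi')^2-\xi\xi''\big)
=\frac{a}{8R^2}\,h(\xi)\big(p\,h(\xi)-\xi\,h'(\xi)\big).
\]
For $s>\delta$, the quantity $h(s)\big(ph(s)-sh'(s)\big)$ equals
$-s^{2p+1}(1+s)$; it is negative, and at most $-2^{-2p-1}$ if
$s\ge\frac12$. For $s<\delta$, it equals $p\,h(\delta)^2\le4p\,\delta^{2p}$.
The left-hand side of \eqref{E-test} is therefore at most
\[
\frac{a}{8R^2}\Big(4p\,\delta^{2p}\,V(T)-2^{-2p-1}\,V(R)\Big).
\]
Take $c=2^{-2p-4}a$. It remains to check that $\delta^{2p}V(T)\to0$ when
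$\delta\to0$ with $R$ fixed, for we can then choose $\delta=\delta(R)$ so
small that \eqref{E-test} holds.
\smallskip

\emph{Case} (i). Here $p<1$, and $T$ stays bounded.

\emph{Case} (ii). Here $p=1$ and $T\le4R(1-\ln\delta)$. Since
$V(t)=O(e^{t/(4R)})$ as $t\to\infty$, we get $V(T)=O(\delta^{-1})$.

\emph{Case} (iii). Here $p>1$ and $T\le\frac{4Rp}{p-1}\,\delta^{1-p}$.
Since $k_a=\frac{2p}{p-1}$, we get $V(T)=o(\delta^{-2p})$.
\end{proof}

\section{Proof of Theorem~\ref{T-main}}\label{S-proof}

\subsection{Assertions A and B}

\subsubsection*{Step 1: the main inequality}
Let $f_R=\xi_R(r)$, with $\xi_R$ as in Lemma~\ref{L-test}. This is a
compactly supported Lipschitz function, and
\begin{equation}\label{E-fR}
1-\frac{r}{2R}\le f_R\le1,\qquad
|df_R|=|\xi_R'(r)|\le\frac1{2R}\quad\text{a.e.}
\end{equation}
Fix an integer $m$ with $0\le m\le b$, and let $\rho=\rho(m)$.
Lemma~\ref{L-GB} with $\Phi=\xi_R^2$, together with \eqref{E-test}, gives
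\[
\Q(f_R)+c\,\frac{V(R)}{R^2}\le
2\pi a\big(1-m\,\xi_R^2(\rho)\big)+\int_MWf_R^2\,d\mu+\frac1R.
\]
Let $R\to\infty$. We have $\xi_R(\rho)\to1$ and $f_R\to1$ pointwise. Using
$0\le f_R\le1$ for $W_+$ and Fatou's lemma for $W_-$, we obtain
\begin{equation}\label{E-main}
\limsup_{R\to\infty}\Big(\Q(f_R)+c\,\frac{V(R)}{R^2}\Big)\ \le\
2\pi a\,(1-m)+\int_MW\,d\mu,
\end{equation}
where the last integral a priori lies in $[-\infty,\infty)$.

\subsubsection*{Step 2: topology, integrability and volume growth}
By \eqref{E-Q}, both terms on the left of \eqref{E-main} are non-negative.
It follows that $W$ is integrable, and that
$m\le1+\frac1{2\pi a}\int_MW\,d\mu$ for every integer $m\le b$. Hence $b$
is finite, and $M$ has finite topology. We now take $m=b$, so that the
right-hand side of \eqref{E-main} is $2\pi a\,\chi(M)+\int_MW\,d\mu$. This
number is thus non-negative, which is Assertion~B, and $V(R)=O(R^2)$.

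\subsubsection*{Step 3: conformal type}
We recall the classical argument. The surface has finitely many ends, all
annular. By the uniformization of annuli, each end has a neighbourhood
conformal to $\{1\le|z|<S\}\subset\C$ for some $S\in(1,\infty]$. Consider
the compactly supported functions
\[
\phi_n=\frac1n\sum_{i=n+1}^{2n}\min\big\{1,(2-2^{-i}r)_+\big\}.
\]
They equal $1$ on $B(2^n)$, and the gradients of the summands live on
disjoint sets, so that
\[
\int_M|d\phi_n|^2\,d\mu\le\frac1{n^2}\sum_{i=n+1}^{2n}4^{-i}\,V(2^{i+1})
=O(1/n).
\]
For $n$ large, $\phi_n$ is $1$ on $\{|z|=1\}$ and vanishes for $|z|$ near
$S$. If $S$ were finite, conformal invariance and the Cauchy--Schwarz
inequality along the radii would bound its Dirichlet integral from below by
$2\pi/\ln S$. So $S=\infty$. Adding the point $z=\infty$ to each end
produces a closed Riemann surface, and Assertion~A is proved.

\subsection{Assertion C}

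If equality holds in (B), the right-hand side of \eqref{E-main} vanishes
for $m=b$. Therefore $V(R)/R^2\to0$ and $\Q(f_R)\to0$. Let
$\varphi\in C_c^\infty(M)$. Since the quadratic form $\Q$ is non-negative,
it satisfies the Cauchy--Schwarz inequality:
\[
\Big(\int_M\big(\langle df_R,d\varphi\rangle+(aK+W)f_R\,\varphi\big)
\,d\mu\Big)^2\le\Q(f_R)\,\Q(\varphi)\longrightarrow0.
\]
By \eqref{E-fR}, the integral on the left tends to
$\int_M(aK+W)\varphi\,d\mu$. The latter thus vanishes for every $\varphi$,
and $aK+W=0$ almost everywhere. \qed

\end{document}
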